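\documentclass[aip,amsmath,amssymb,reprint]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\Sl}{\operatorname{Sl}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Arg}{\operatorname{Arg}}

\begin{document}

\title{The intrinsic linking of periodic orbits in the Kuramoto-Sivashinsky equation and other dissipative systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A template for a chaotic attractor of a partial differential equation (PDE) can be sought by mapping the attractor into three dimensions and computing linking numbers of its unstable periodic orbits (UPOs). For the Kuramoto-Sivashinsky equation, two such maps have been found numerically to give equivalent templates for fifteen UPOs. Here we define linking numbers in the full state space, for attractors with a toroidal trapping region. The construction applies to a UPO with a real, simple, orientable pair of leading Floquet multipliers, whose strong stable manifold misses the rest of the attractor. No embedding or three-dimensional invariant manifold is needed. We prove that every smooth reduction which is faithful along this orbit computes these numbers, up to a sign and a twist, and deduce that the linking numbers of a horseshoe are unique up to mirror image and global torsion. For an attractor with a single fold we derive a formula for the linking of the orbit with every other UPO, and we give two obstructions to the existence of a reduction. Applied to the published Kuramoto-Sivashinsky data, the results separate the part of the template that belongs to the PDE from the part that depends on the reduction. This application is conditional on hypotheses which we have not verified for that attractor.
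\end{abstract}

\maketitle

\begin{quotation}
Closed trajectories of a three-dimensional flow wind around one another, and the numbers of turns record how a chaotic attractor is folded. In more dimensions loops can be pulled apart, so this information has had to be read from a three-dimensional picture that may be misleading. We show that the Floquet modes of a periodic orbit determine how other orbits wind around it in the full state space of a PDE. The resulting numbers tell us which features of a picture can be trusted, and can show that no faithful picture exists.
\end{quotation}

\section{Introduction}

In a three-dimensional flow, the unstable periodic orbits (UPOs) of a hyperbolic set can be placed on a branched surface, the template, without changing the link that they form \cite{BW}. Because a few linking numbers usually suffice to identify a candidate template, they have become a standard tool for classifying chaotic attractors \cite{GL}. A partial differential equation (PDE) has an infinite-dimensional state space, in which two loops have no linking number.

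Abadie, Beck, Parker and Schneider \cite{ABPS} approached this difficulty through dimensionality reduction. They mapped an attractor of the Kuramoto-Sivashinsky equation (KSE) into $\mathbb R^3$ by proper orthogonal decomposition (POD) and by an autoencoder, and computed the linking numbers of fifteen UPOs. The two tables agree up to sign and fit a two-branch template. As those authors point out, this is evidence rather than proof, further orbits might contradict the template, and the method requires an embedding in $\mathbb R^3$. They also omit self-linking numbers, for want of a consistent framing.

The closest theoretical result is that of Romanazzi, Lefranc and Gilmore \cite{RLG}, later extended to higher genus \cite{GLR}. They show that embeddings of a toroidal attractor differ only by parity, global torsion and knot type. They assume that the attractor lies in a three-dimensional manifold on which each reconstruction is a diffeomorphism, and they leave higher dimensions open. For a PDE no such manifold need exist, and a trained autoencoder is not exactly invertible. Autoencoders sometimes preserve linking numbers and sometimes do not \cite{UM,FMG}, and they are subject to topological restrictions \cite{KS}. Recently, Tufillaro \cite{Tuf} found that sheets of a thin attractor in eight dimensions pass through each other when mapped to $\mathbb R^3$, and that all six reductions he tried give linking numbers in conflict with the template. The templex \cite{CLS} avoids embeddings, but describes an attractor by homology and a directed graph instead of by linking numbers.

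Our starting point is that the strong stable manifold of a UPO with one unstable and one weakly stable direction has codimension two, so that loops can wind around it. If it meets the attractor only in the UPO, a small piece of it determines this winding. The use of higher-dimensional objects attached to periodic orbits goes back to the four-dimensional study of Mindlin and Solari \cite{MS}, and the proposal to discard strongly contracting directions appears in Ref.~\onlinecite{GL}. The absence of strong connections is the condition under which Bonatti and Crovisier \cite{BC} construct centre manifolds. We need it at one orbit only, and we construct no manifold.

We obtain three main results. Theorem~\ref{thm:intrinsic} defines an invariant $R(A,B)$ of two UPOs from the PDE alone, and shows that every reduction faithful at $A$ computes it. Theorem~\ref{thm:unique} gives the uniqueness of a whole table of linking numbers. Theorem~\ref{thm:fold} evaluates $R(A,B)$ for all $B$ at once when there is a single fold. We report no simulations, and all measured values below are quoted from the cited papers.

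Section~\ref{sec:kse} sets out the equation and our assumptions. Reductions are discussed in Sec.~\ref{sec:reduction}, together with a first obstruction. Section~\ref{sec:topology} contains the three theorems, an example which has the invariant but no faithful reduction, and the application to the KSE. Section~\ref{sec:conclusion} discusses what remains to be checked.

\section{The Kuramoto-Sivashinsky equation}
\label{sec:kse}

The motivating system is
\begin{equation}
 \partial_t u+u\,\partial_x u+\partial_x^2u+\partial_x^4u=0
\end{equation}
for odd $L$-periodic functions of class $H^1$, with $L=2\pi/\sqrt{0.1212}$. At this value Wilczak and Zgliczy\'nski proved the existence of symbolic dynamics \cite{WZ1} and of connecting orbits \cite{WZ2}. Simulations show a closed band with Lyapunov dimension about $2.227$ and a nearly unimodal return map \cite{ABPS}.

\subsection{Assumptions on the attractor}

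Let $\varphi_t$ be a continuous semiflow on a real Hilbert space $H$, and let $\Lambda\subset H$ be compact. Smooth means $C^\infty$, and $S^1$ is the unit circle in $\mathbb C$. We assume throughout:
\begin{itemize}
\item[(H1)] $\varphi_t(u)$ is smooth in $(t,u)$ for $t>0$, with compact derivative in $u$. Each $\varphi_t$ maps $\Lambda$ bijectively onto itself.
\item[(H2)] $\Lambda$ has a forward invariant neighbourhood $N$ such that $\varphi_t(N)$ converges uniformly to $\Lambda$.
\item[(H3)] There is a homotopy equivalence $\vartheta:N\to S^1$, smooth near $\Lambda$, whose argument increases at a positive rate along trajectories in $\Lambda$.
\end{itemize}
For the KSE, the smoothness, compactness and injectivity in (H1) are standard \cite{Henry,Temam}. The other two assumptions say that the attractor has a trapping region like a solid torus, around which trajectories circulate.

By (H1), $\varphi$ is a flow on $\Lambda$. By (H3), $X=\Lambda\cap\vartheta^{-1}(1)$ is a Poincar\'e section, whose return map $P$ is a homeomorphism. We write $\deg(g|C)$ for the degree of a circle-valued map $g$ on a loop $C$, and put $p_C=\deg(\vartheta|C)$. For a periodic orbit, $p_C$ is its number of points in $X$.

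\subsection{Regular periodic orbits}

Let $A\subset\Lambda$ be a periodic orbit $a(t)$ of minimal period $T$, and let $M_t=D\varphi_t(a(0))$.

\begin{definition}
The orbit $A$ is \emph{regular} if:
\begin{itemize}
\item[(R1)] $M_T$ has algebraically simple real eigenvalues $\lambda,1,\mu$ with $|\lambda|>1>|\mu|>0$, and the rest of its spectrum has modulus less than $|\mu|$;
\item[(R2)] no point $u\in\Lambda\setminus A$ satisfies
\[
 \limsup_{t\to\infty}t^{-1}\log\operatorname{dist}(\varphi_tu,A)<T^{-1}\log|\mu| .
\]
\end{itemize}
It is \emph{orientable} if also $\lambda\mu>0$.
\end{definition}

Condition (R2) says that the strong stable manifold of $A$ meets $\Lambda$ only in $A$. A dimension count suggests that this is typical when $\dim\Lambda<3$. We neither prove nor use that statement.

Let $e^u,e^s$ be unit eigenvectors for $\lambda,\mu$, let $V$ be their span, and let $S$ be the spectral subspace complementary to $\mathbb R\dot a(0)\oplus V$. Set
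\[
 V_t=M_tV,\qquad F_t=\mathbb R\dot a(t)\oplus V_t .
\]
These spaces have dimensions two and three, and are smooth and $T$-periodic in $t$. If $A$ is orientable, we fix an orientation of $V$ and transport it by $M_t$.

Let $Q$ be the local return map of the hyperplane $a(0)+(V\oplus S)$. Its derivative at $a(0)$ is the restriction of $M_T$. Let $Y$ be the part of $\Lambda$ in this hyperplane, and write its points as $z=a(0)+v(z)+w(z)$ with $v\in V$ and $w\in S$. The local unstable manifold of $Q$ is a smooth curve $\gamma(\xi)$ with $\gamma(0)=a(0)$ and $\gamma'(0)=e^u$. It lies in $Y$ by (H2).

The following lemma is a one-orbit version of the cone argument in Ref.~\onlinecite{BC}. A similar alignment with leading Floquet vectors has been observed numerically in the KSE on a larger domain \cite{Ding}.

\begin{lemma}\label{lem:tangent}
If $A$ is regular, then $|w(z)|=o(|v(z)|)$ as $z\to a(0)$ in $Y$.
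\end{lemma}

\begin{proof}
Take $a(0)$ as the origin. Choose equivalent norms on $V$ and $S$ such that $|M_Tv|\ge|\mu||v|$ and $|M_Tw|\le\beta|w|$ with $\beta<|\mu|$, and set $|z|=|v|+|w|$. Fix $0<\kappa<1$, and let $\mathcal C$ be the cone $|w|\ge\kappa|v|$. Choose $\eta>0$ so that
\[
 \beta\kappa+2\eta<\kappa(|\mu|-2\eta),\quad
 \beta':=\beta+\eta(1+\kappa^{-1})<|\mu| .
\]
Choose a small closed ball $\mathcal B$ in the hyperplane, meeting $A$ only at the origin, on which $|Qz-M_Tz|\le\eta|z|$. By the first inequality, $Q$ maps $\mathcal B\setminus\mathcal C$ outside $\mathcal C$. By the second, $|w(Qz)|\le\beta'|w(z)|$ on $\mathcal B\cap\mathcal C$.

Since $\varphi$ is a flow on $\Lambda$, each point of $Y\cap\mathcal B$ has a preimage under $Q$ in $Y$, which tends to the origin with the point. Suppose that nonzero points $z_n\in Y\cap\mathcal C$ tend to the origin. While the backward orbit of $z_n$ stays in $\mathcal B$, it stays in $\mathcal C$ and $|w|$ grows geometrically. It therefore leaves $\mathcal B$. Let $z_n'$ be its last point before it first does so. The number of steps from $z_n'$ to $z_n$ tends to infinity.

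A subsequence of $z_n'$ converges to some $z'\in Y$, which is nonzero because the preimages of the $z_n'$ lie outside $\mathcal B$. The forward orbit of $z'$ remains in $\mathcal B\cap\mathcal C$, so $|Q^kz'|=O(\beta'^k)$. The return times tend to $T$, and so $z'$ violates (R2). Hence all nonzero points of $Y$ near the origin lie outside $\mathcal C$, and $\kappa$ was arbitrary.
\end{proof}

Following trajectories backwards, every point of $\Lambda$ near $A$ can be written as $\varphi_tz$ with $t\in[T,3T]$ and $z\in Y$ near $a(0)$. For any smooth map $f$ defined near $A$, Lemma~\ref{lem:tangent} gives
\begin{equation}\label{eq:expand}
 f(\varphi_tz)=f(a(t))+Df(a(t))M_tv(z)+o(|v(z)|),
\end{equation}
uniformly for $t$ in compact subsets of $(0,\infty)$.

\section{State space reduction}
\label{sec:reduction}

\subsection{Faithful encoders}

An \emph{encoder} is a smooth map $E$ from a neighbourhood of $\Lambda$ to $\mathbb R^3$. The POD projection and the sigmoid network of Ref.~\onlinecite{ABPS} are both examples. No decoder is required.

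\begin{definition}
An encoder $E$ is \emph{faithful} at a regular orbit $A$ if each point of $A$ has an image shared by no other point of $\Lambda$, and $DE(a(t))$ is nonsingular on $F_t$ for all $t$.
\end{definition}

Such an encoder may have self-intersections elsewhere on $\Lambda$. Faithfulness also survives perturbations that are $C^1$-small on a neighbourhood of $\Lambda$. Indeed, by \eqref{eq:expand} a short chord from $\varphi_tz$ to a point of $A$ points almost along $F_t$, so its ends are separated by every encoder whose derivative is close to $DE$. The remaining pairs are handled by compactness.

Consider the determinant
\[
 \Delta(t)=\det\bigl[DE\,\dot a(t),\;DE\,M_te^u,\;DE\,M_te^s\bigr],
\]
with $DE$ evaluated at $a(t)$. It satisfies $\Delta(t+T)=\lambda\mu\,\Delta(t)$. If $E$ is faithful at $A$, then $\Delta$ never vanishes, so $A$ is orientable. We let $\epsilon_E(A)=\pm1$ according as $DE$ preserves or reverses the orientation of $F_t$.

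For a loop $C$ in $\Lambda\setminus A$, let $\Lk_E(A,C)$ be the linking number of $E(A)$ and $E(C)$. The unstable manifold supplies a framing. Start at $\gamma(\xi)$ with $\xi\neq0$ small, follow the trajectory for two returns of $Q$, and close up along $\gamma$. Since $\lambda^2>0$, this is a loop $A^u$ in $\Lambda\setminus A$, with $p_{A^u}=2p_A$. We define the self-linking number by
\[
 \Sl_E(A)=\tfrac12\Lk_E(A,A^u).
\]

\subsection{Orbits that admit no reduction}

When $\lambda\mu<0$, more than faithfulness fails: sheets of the attractor are forced to cross.

\begin{proposition}\label{prop:klein}
Let $A$ be regular with $\lambda\mu<0$, and suppose that another trajectory in $\Lambda$ converges to $A$. Let $E$ be an encoder for which $DE\,\dot a(t)$ and $DE\,M_te^u$ are always independent, and $\Delta$ is not identically zero. Then $E$ is not injective on $\Lambda$.
\end{proposition}

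\begin{proof}
The trajectory crosses $Y$ at points $z_k\to a(0)$ on the local stable manifold of $Q$, which is tangent to $\mathbb Re^s\oplus S$. By Lemma~\ref{lem:tangent}, along a subsequence $z_k-a(0)=c_ke^s+o(|c_k|)$ with $c_k\ne0$. Let $n(t)=DE\,\dot a(t)\times DE\,M_te^u$. For large $k$ and $t\in[T,3T]$, the implicit function theorem solves
\[
 E(\varphi_tz_k)=E(\varphi_{t'}\gamma(\xi))+d\,n(t')
\]
for $t'-t$, $\xi$ and $d$, which are continuous in $t$ and of size $O(|c_k|)$. The inner product with $n(t)$ gives
\[
 d(t)\,|n(t)|^2=c_k\bigl(\Delta(t)+o(1)\bigr).
\]
As $\Delta$ takes both signs on $[T,3T]$, $d$ vanishes at some $t$. If $E$ were injective, then $z_k=\varphi_{t'-t}\gamma(\xi)$. Both $z_k$ and $\gamma(\xi)$ lie in the local section $Y$, so $t'=t$ and $z_k=\gamma(\xi)$. This is impossible for large $k$, because $\gamma$ is tangent to $e^u$.
\end{proof}

The period-one orbit in Ref.~\onlinecite{Tuf} has leading nontrivial multipliers $-1.8597$, $0.1368$ and $0.0516$. Tufillaro noticed the mismatch of signs and suggested it as a cause of an irregular pruning front. If that orbit satisfies the remaining hypotheses of Proposition~\ref{prop:klein}, the same mismatch forces the crossing of sheets that he observed, for every nondegenerate reduction.

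\section{Topological analysis}
\label{sec:topology}

\subsection{Method}

Let $A$ be regular and orientable. A \emph{transverse coordinate} is a smooth map $\Xi$ from a neighbourhood of $A$ to $\mathbb C$ which vanishes on $A$, and whose derivative maps each $V_t$ isomorphically onto $\mathbb C$, preserving orientation.

Such maps exist. The planes $V_t$ form a trivial bundle over $A$, so there is a smooth family of real-linear maps $L_a:H\to\mathbb C$, $a\in A$, which annihilate the tangent to $A$ and are orientation-preserving isomorphisms on these planes. Take $\Xi(u)=L_{\pi u}(u-\pi u)$, where $\pi u$ is the point of $A$ nearest to $u$. By \eqref{eq:expand}, no transverse coordinate vanishes on $\Lambda\setminus A$ near $A$.

\begin{definition}
A \emph{linking phase} for $A$ is a continuous map $g:\Lambda\setminus A\to S^1$ such that, for some transverse coordinate $\Xi$ and some neighbourhood $U$ of $A$ in $\Lambda$,
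\begin{equation}\label{eq:phase}
 g=h\,e^{i\theta}\,\Xi/|\Xi|\quad\text{on }U\setminus A,
\end{equation}
with $h:U\to S^1$ and $\theta:U\setminus A\to\mathbb R$ continuous.
\end{definition}

The proof of the next lemma uses the known principle that an attractor inherits the topology of its trapping region \cite{KR}.

\begin{lemma}\label{lem:phase}
A linking phase exists. If $g$ and $g'$ are two of them, there is an integer $m$ such that
\[
 \deg(g'|C)=\deg(g|C)+m\,p_C
\]
for every loop $C$ in $\Lambda\setminus A$.
\end{lemma}

\begin{proof}
For existence, choose an open set $O_0\supset A$ such that $\Xi$ is defined on $\overline{O_0}$ and has no zero in $(\Lambda\cap\overline{O_0})\setminus A$. Let $O_1$ be the complement in $H$ of $\{u\in\overline{O_0}:\Xi(u)=0\}$. The transition function $\Xi/|\Xi|$ on $O_0\cap O_1$ defines a complex line bundle over the neighbourhood $O=O_0\cup O_1$ of $\Lambda$.

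For large $t$ we have $\varphi_t(N)\subset O$. The pullback of the bundle to $N$ is trivial, since $N$ is homotopy equivalent to a circle. As $\varphi_t$ restricts to a homeomorphism of $\Lambda$, the bundle is trivial over $\Lambda$. A unit section consists of maps $h:\Lambda\cap O_0\to S^1$ and $g:\Lambda\setminus A\to S^1$ with $g=h\,\Xi/|\Xi|$ on the overlap. This $g$ is a linking phase.

Next we show that \eqref{eq:phase} does not depend on the choice of $\Xi$. Let $\Xi'$ be another transverse coordinate. At $a\in A$, the two derivatives on the plane $V_t$ differ by a real-linear map $\zeta\mapsto\alpha(a)\zeta+\beta(a)\bar\zeta$. It preserves orientation, so $|\alpha|>|\beta|$. By \eqref{eq:expand},
\[
 \operatorname{Re}\frac{\Xi'(u)}{\alpha(\pi u)\,\Xi(u)}\ge1-\max_A|\beta/\alpha|-o(1)>0
\]
for $u\in\Lambda\setminus A$ near $A$. The argument of this quotient can be absorbed into $\theta$, and the phase of $\alpha\circ\pi$ into $h$.

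Consequently $g'/g=he^{i\theta}$ on some $U\setminus A$, with $h$ and $\theta$ as in the definition. Let $\chi$ be a continuous function on $\Lambda$, equal to $1$ near $A$ and supported in the interior of $U$. Then $k=(g'/g)e^{-i\chi\theta}$ extends continuously to $\Lambda$, and has the same degree as $g'/g$ on each loop in $\Lambda\setminus A$. By Tietze's theorem, $k$ extends as a circle-valued map to a neighbourhood of $\Lambda$. For large $t$, the map $k\circ\varphi_t:N\to S^1$ is homotopic to $\vartheta^m$ for some $m\in\mathbb Z$. Since $C$ and $\varphi_tC$ are homotopic in $\Lambda$, we obtain $\deg(k|C)=mp_C$.
\end{proof}

For any other periodic orbit $B\subset\Lambda$, define
\begin{equation}\label{eq:R}
 R(A,B)=\frac{\deg(g|B)}{p_Ap_B}-\frac{\deg(g|A^u)}{2p_A^2}.
\end{equation}
The side of $\gamma$ used for $A^u$ is immaterial: by \eqref{eq:expand}, $\Xi$ points in nearly opposite directions along the two possible loops, while $h$ is nearly the same. Reversing the orientation of $V$ changes the sign of $R(A,\cdot)$. The number $R(A,B)$ measures the rotation of $B$ about $A$ relative to the unstable manifold of $A$, and is analogous to an averaged relative rotation rate \cite{SG}.

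\begin{theorem}\label{thm:intrinsic}
Let $A$ be regular and orientable. Then $R(A,B)$ is independent of the linking phase $g$. If $E$ is faithful at $A$, there is an integer $m$ such that
\begin{equation}\label{eq:LkE}
 \Lk_E(A,C)=\epsilon_E(A)\deg(g|C)+m\,p_C
\end{equation}
for every loop $C$ in $\Lambda\setminus A$. In particular, for every periodic orbit $B\neq A$ in $\Lambda$,
\begin{equation}\label{eq:main}
 \frac{\Lk_E(A,B)}{p_Ap_B}-\frac{\Sl_E(A)}{p_A^2}=\epsilon_E(A)\,R(A,B).
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:phase}, a change of $g$ adds the same number $m/p_A$ to both fractions in \eqref{eq:R}.

Faithfulness makes $E(A)$ a smooth knot. A Seifert surface \cite{Rolfsen} for it gives a map $G:\mathbb R^3\setminus E(A)\to S^1$ whose degree on any loop is the linking number with $E(A)$. Near the knot we may take $G=\Psi/|\Psi|$, where $\Psi$ is the right-handed complex normal coordinate in the Seifert framing.

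The map $G\circ E$ is defined on all of $\Lambda\setminus A$. If $\epsilon_E(A)=1$, then $\Psi\circ E$ is a transverse coordinate, and otherwise its conjugate is. Thus $(G\circ E)^{\epsilon_E(A)}$ is a linking phase, and Lemma~\ref{lem:phase} gives \eqref{eq:LkE}. Taking $C=B$ and $C=A^u$ gives \eqref{eq:main}.
\end{proof}

\subsection{Comparing reductions}

Write $\ell_E(A,B)=\Lk_E(A,B)/(p_Ap_B)$. Equation \eqref{eq:main} concerns one row of this symmetric table, and we now combine the rows.

We call the table on a family $\mathcal O$ of orbits \emph{split} if $\mathcal O$ can be divided into two classes such that $\ell_E$ has one value $\rho$ on all pairs from different classes, while each class contains a pair with $\ell_E\neq\rho$. For a finite table this can be decided by inspection.

\begin{theorem}\label{thm:unique}
Let $E$ and $E'$ be faithful at every orbit in a family $\mathcal O$ of regular orbits. If the table $\ell_E$ on $\mathcal O$ is not split, there are a sign $\epsilon$ and a constant $m$ such that
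\begin{equation}\label{eq:unique}
 \Lk_{E'}(A,B)=\epsilon\Lk_E(A,B)+m\,p_Ap_B
\end{equation}
for all distinct $A,B\in\mathcal O$. The table is never split if $\mathcal O$ consists of all periodic orbits through a compact invariant subset of $X$ on which $P$ is conjugate to an irreducible subshift of finite type.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:intrinsic}, each $A\in\mathcal O$ has a sign $\eta_A$ and a constant $\kappa_A$ such that
\[
 \ell_{E'}(A,B)=\eta_A\ell_E(A,B)+\kappa_A\quad\text{for all }B\ne A.
\]
Divide $\mathcal O$ into two classes according to $\eta_A$. Symmetry in $A$ and $B$ shows that $\kappa_A$ has a single value $\kappa_\pm$ on each class. If one class is empty we are done. Otherwise symmetry also gives $\ell_E=\rho:=(\kappa_--\kappa_+)/2$ on pairs from different classes. The formulas of the two classes agree on every pair with $\ell_E=\rho$. If the table is not split, one class contains only such pairs, and the formula of the other class holds throughout.

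Now suppose that the table of a subshift is split. Take $A,C$ in the first class and $B,C'$ in the second, with $\ell_E(A,C)\ne\rho$ and $\ell_E(B,C')\neq\rho$. Let $D_k\in\mathcal O$ have the symbolic sequence formed by $k$ copies of the word of $C$, a fixed connecting word, $k$ copies of the word of $C'$, and a fixed word leading back. Every limit point of these orbits is forward asymptotic to $C$ or $C'$. Hence, for large $k$, they stay uniformly away from $A$ and $B$.

Let $G$ be the map associated with $E(A)$ in the proof of Theorem~\ref{thm:intrinsic}. The change of the argument of $G\circ E$ during one return is a continuous function on $X\setminus A$, and its mean over $D_k\cap X$ is $2\pi p_A\ell_E(A,D_k)$. Therefore
\[
 \ell_E(A,D_k)\longrightarrow\frac{p_C\,\ell_E(A,C)+p_{C'}\rho}{p_C+p_{C'}}\neq\rho .
\]
Likewise $\ell_E(B,D_k)\ne\rho$ for large $k$. Then $D_k$ belongs to neither class, a contradiction.
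\end{proof}

The two operations in \eqref{eq:unique} are the parity and global torsion of Ref.~\onlinecite{RLG}, now obtained without a three-dimensional manifold. Symmetry of linking numbers also gives a second obstruction, which can apply when all orbits concerned are orientable.

\begin{corollary}\label{cor:recip}
If some encoder is faithful at three regular orbits $A,B,C$, then, for some choice of signs,
\begin{multline}\label{eq:recip}
 \pm[R(A,B)-R(A,C)]\pm[R(B,C)-R(B,A)]\\
 \pm[R(C,A)-R(C,B)]=0 .
\end{multline}
\end{corollary}

\begin{proof}
By \eqref{eq:main}, the first bracket multiplied by $\epsilon_E(A)$ equals $\ell_E(A,B)-\ell_E(A,C)$. The three cyclic expressions of this form add to zero.
\end{proof}

\subsection{A template from a single fold}

We next compute $R$ without any encoder. Let $A$ be regular and orientable, with points $a_1,\dots,a_p$ in $X$, where $p=p_A$, $Pa_j=a_{j+1}$ and indices are taken modulo $p$.

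Think of a return map with one maximum. Through $a_j$ passes a piece of its stable manifold, which we call a wall and describe by $x_j=0$. The preimage of the next wall consists of this wall and a mirror wall $\hat x_j=0$ on the other side of the fold. A function $y_j$ records the side of the strong stable manifold on which a point of the wall lies. The sign $s_j$ is positive if $a_j$ is on the increasing branch.

\begin{definition}
The attractor has a \emph{single fold relative to $A$} if there are signs $s_j,\sigma_j$ and continuous real functions $x_j,y_j,\hat x_j$ on $X$ with the following properties, where $\zeta_j=x_j+iy_j$.
\begin{itemize}
\item[(F1)] $\zeta_j$ vanishes only at $a_j$, and every point with $x_j=0$ is forward asymptotic to $a_j$ under $P$.
\item[(F2)] There is a transverse coordinate $\Xi$ which equals $\zeta_j$ on $X$ near each $a_j$. In this coordinate the unstable direction at $a_j$ is real, and the linearized flow from $a_j$ to $a_{j+1}$ is diagonal, with both entries of sign $s_j$.
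\item[(F3)] $\sgn x_{j+1}(Pu)=-\sgn[x_j(u)\hat x_j(u)]$ on $X$, and $s_jx_j>0$ wherever $s_j\hat x_j\ge0$.
\item[(F4)] $\sgn y_{j+1}(Pu)$ equals $s_j\sgn y_j(u)$ where $x_j(u)=0$, and equals $s_j\sigma_j$ where $\hat x_j(u)=0$.
\end{itemize}
\end{definition}

The last condition says that the sheet arriving from the other branch lies entirely on one side of $a_{j+1}$. The \emph{layering sign} $\sigma_j$ specifies that side. Nothing is assumed about the expansion or contraction of orbits passing through the fold.

For a periodic orbit $B$, possibly $A$ itself, let $n_j(B)$ be the number of points $b\in B\cap X$ with $\hat x_j(b)>0$, and put $c(A,B)=\sum_jn_j(B)$.

\begin{theorem}\label{thm:fold}
If the attractor has a single fold relative to $A$, then for every periodic orbit $B\ne A$ in $\Lambda$,
\begin{equation}\label{eq:fold}
 R(A,B)=\frac1{2p_A}\sum_{j=1}^{p_A}\sigma_j\left(\frac{n_j(B)}{p_B}-\frac{n_j(A)}{p_A}\right).
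\end{equation}
If all $\sigma_j$ are equal and $E$ is faithful at $A$, there are a sign $\eta$ and an integer $m$ such that, for all these $B$,
\begin{equation}\label{eq:horseshoe}
\begin{split}
 \Lk_E(A,B)&=\tfrac12\eta\,c(A,B)+m\,p_B,\\
 \Sl_E(A)&=\tfrac12\eta\,c(A,A)+m\,p_A .
\end{split}
\end{equation}
\end{theorem}

\begin{proof}
We construct an explicit linking phase and compute its degrees.

\emph{The angle of one return.} For $u\in X\setminus\{a_j\}$, put $q=s_j\zeta_{j+1}(Pu)/\zeta_j(u)$, which is nonzero by (F1). Conditions (F3) and (F4) give three cases.
\begin{itemize}
\item If $s_j\hat x_j(u)<0$, the numerator and denominator have real parts of equal sign. When these vanish, the imaginary parts have equal sign. So $q$ is not a negative real number.
\item If $s_j\hat x_j(u)>0$, their real parts are nonzero and of opposite signs. So $q$ is not a positive real number.
\item If $\hat x_j(u)=0$, then $\zeta_{j+1}(Pu)$ is imaginary and $\operatorname{Re}s_j\zeta_j(u)>0$. So $\sgn\operatorname{Im}q=s_j\sigma_j$.
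\end{itemize}
With $\Arg$ the principal argument, define
\[
 \theta_j(u)=\begin{cases}
 \Arg q+\frac\pi2\sigma_j(1-s_j),& s_j\hat x_j(u)\le0,\\[2pt]
 \Arg(-q)+\frac\pi2\sigma_j(1+s_j),& s_j\hat x_j(u)\ge0 .
 \end{cases}
\]
In the third case $\Arg(-q)=\Arg q-\pi s_j\sigma_j$, so the two expressions agree. Thus $\theta_j$ is a continuous argument of $\zeta_{j+1}(Pu)/\zeta_j(u)$ on $X\setminus\{a_j\}$. Where $x_j\hat x_j\neq0$, it satisfies
\begin{equation}\label{eq:telescope}
 \theta_j(u)=\psi_{j+1}(Pu)-\psi_j(u)+\pi\sigma_j\,\mathbf 1[\hat x_j(u)>0],
\end{equation}
with $\psi_j=\arctan(y_j/x_j)$.

\emph{The phase.} Parametrize $\Lambda$ by $(u,\tau)\in X\times[0,1]$, where $\tau$ is the elapsed fraction of the return time and $(u,1)$ is identified with $(Pu,0)$. On $\Lambda\setminus A$ set
\[
 g(u,\tau)=\prod_{j=1}^p\frac{\zeta_j(u)}{|\zeta_j(u)|}\,e^{i\tau\theta_j(u)} .
\]
This respects the identification, so $g$ is continuous. For $u$ near $a_j$, let $h_0(u,\tau)$ be the product of the factors with index other than $j$. These products define a continuous map on a neighbourhood of $A$, including $A$. Let $\omega(u,\tau)$ be the change in the argument of $\Xi$ along the trajectory from $(u,0)$ to $(u,\tau)$. Then
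\begin{equation}\label{eq:factor}
 g=h_0\,e^{i\tau[\theta_j(u)-\omega(u,1)]}\,e^{i[\tau\omega(u,1)-\omega(u,\tau)]}\,\frac{\Xi}{|\Xi|}.
\end{equation}

We claim that $\theta_j(u)-\omega(u,1)$, which lies in $2\pi\mathbb Z$, is constant for $u$ near $a_j$. Write $u=\varphi_tz$ as in \eqref{eq:expand}. Then $\omega(u,1)=\Omega(v(z))+o(1)$, where $\Omega(v)$ is the change in the argument of $D\Xi\,M_tv$ during the passage from $a_j$ to $a_{j+1}$. The function $\Omega$ is continuous on the circle of directions in $V$, and $s_j\cos\Omega>0$ by (F2). Its range is therefore a compact subset of one interval $(k\pi-\frac\pi2,k\pi+\frac\pi2)$, which also contains $\omega(u,1)$ for $u$ near $a_j$. In particular $\operatorname{Re}q>0$ there. Since $s_j\hat x_j(a_j)<0$ by (F3), $\theta_j(u)$ is within $\pi/2$ of $\frac\pi2\sigma_j(1-s_j)$. Both angles lie in fixed open intervals of length $\pi$, which proves the claim.

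The first exponential in \eqref{eq:factor} therefore extends continuously over $A$. The real exponent of the second vanishes at $\tau=0$ and $\tau=1$, so it is a continuous function near $A$ on $\Lambda\setminus A$. Hence $g$ is a linking phase.

\emph{The degrees.} By (F1), $x_j$ does not vanish at any periodic point other than $a_j$. By (F3), $\hat x_j$ vanishes at no periodic point. Summing \eqref{eq:telescope} over $j$ and over $B\cap X$ cancels the terms in $\psi$, and gives
\begin{equation}\label{eq:degB}
 \deg(g|B)=\tfrac12\sum_j\sigma_jn_j(B).
\end{equation}
Represent $A^u$ by $2p$ returns of a point on the unstable manifold very near $a_1$, closed by a short arc of that manifold in $X$. On this arc $\zeta_1$ is nearly real and of fixed sign, and the other $\zeta_j$ are nearly constant with nonzero real parts. The arc and the uncancelled terms in $\psi$ thus contribute $o(1)$. Each $a_k$ is passed twice, and degrees are integers, so
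\begin{equation}\label{eq:degA}
 \deg(g|A^u)=\sum_j\sigma_jn_j(A).
\end{equation}
Substituting \eqref{eq:degB} and \eqref{eq:degA} into \eqref{eq:R} and \eqref{eq:LkE} completes the proof.
\end{proof}

By (F3), for $B\ne A$ the number $c(A,B)$ counts the pairs of strands of $A$ and $B$ that exchange their left-to-right order in one return. On the standard Smale horseshoe template each exchange is one positive crossing. Equation \eqref{eq:horseshoe} therefore gives the horseshoe linking numbers, up to mirror image and twist. A condition on $p_A$ signs settles them for all $B$, including orbits that have not been found.

The count is easily made from symbolic sequences. Suppose that the points of $A$ and $B$ are in the usual unimodal order \cite{MT} of their itineraries. Replace them by the points $\alpha$ and $\beta$ with the same itineraries under the tent map $x\mapsto1-|2x-1|$. That map reverses the order of $\alpha$ and $\beta$ exactly when $\alpha+\beta>1$, so
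\begin{equation}\label{eq:tent}
 c(A,B)=\#\{(\alpha,\beta):\alpha+\beta>1\}.
\end{equation}

\subsection{An attractor in four dimensions}

The following example satisfies all our hypotheses, yet admits no encoder faithful at three of its short orbits. Let $\Sigma$ be the cylinder $-1\le x\le2$, $|w|\le2$ in $\mathbb R\times\mathbb R^2$, and put
\[
 K_0=\begin{pmatrix}3&1\\2&1\end{pmatrix},\quad
 K_1=\begin{pmatrix}1&3\\1&2\end{pmatrix},\quad
 e=\begin{pmatrix}1\\-1\end{pmatrix}.
\]
For small $\delta>0$, define
\[
 P(x,w)=\begin{cases}(3x,\ \delta K_0w),&0\le x\le\frac13,\\
 (3-3x,\ e-\delta K_1w),&\frac23\le x\le1 .\end{cases}
\]
Both pieces preserve orientation. As in Smale's construction, extend $P$ to a smooth embedding of $\Sigma$ into its interior which sends the middle slab into $x>1$ and the two ends into $x<0$. This embedding is isotopic to the inclusion, so it has a suspension in $S^1\times\mathbb R^3\subset\mathbb R^4$. The maximal invariant set in the suspension of $\Sigma$ satisfies (H1)--(H3).

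Take a periodic orbit with symbols $k_j\in\{0,1\}$, not all zero, and set $s_j=(-1)^{k_j}$. The Perron--Frobenius theorem gives (R1) and $\lambda\mu>0$. It also gives positive row vectors $f_j$, with entries adding to one, such that $f_j$ is a positive multiple of $f_{j+1}K_{k_j}$. The form of the matrices implies $s_jf_je\ge\frac13$. Define
\begin{gather*}
 x_j=x-x(a_j),\qquad \hat x_j=x-1+x(a_j),\\
 y_j=f_j\,(w-w(a_j)).
\end{gather*}
Condition (F3) and the first half of (F4) follow from the definition of $P$. On the mirror wall,
\[
 y_{j+1}(Pu)=s_jf_{j+1}e+O(\delta),
\]
so the second half holds with $\sigma_j=s_{j+1}$.

A point of $X$ on the wall of $a_j$ is forward asymptotic to $a_j$. If it differs from $a_j$, some backward iterate lies on a mirror wall, since otherwise contraction in $w$ would force equality. Thus $y_j\ne0$ there, which gives (F1). Any trajectory converging to the orbit eventually lies on the walls, where $y_j$ decays at exactly the rate set by $\mu$, and this gives (R2). For (F2), take
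\[
 \Xi=e^{i\pi k_j\chi(\tau)}\bigl[(1-\chi(\tau))\zeta_j(u)+\chi(\tau)s_j\zeta_{j+1}(Pu)\bigr],
\]
where $\chi$ is a smooth step from $0$ to $1$, constant near both ends.

The orbits $A=(1)$, $B=(01)$ and $C=(001)$ have $x$-coordinates
\[
 \{\tfrac34\},\qquad\{\tfrac3{10},\tfrac9{10}\},\qquad\{\tfrac3{28},\tfrac9{28},\tfrac{27}{28}\},
\]
and layering signs $(-)$, $(-,+)$ and $(+,-,+)$. Formula \eqref{eq:fold} gives
\begin{align*}
 R(A,B)-R(A,C)&=-\tfrac12(1-\tfrac23)=-\tfrac16,\\
 R(B,C)-R(B,A)&=\tfrac14[-(\tfrac13-1)+0]=\tfrac16,\\
 R(C,A)-R(C,B)&=\tfrac16[-\tfrac12-\tfrac12+0]=-\tfrac16 .
\end{align*}
No choice of signs satisfies \eqref{eq:recip}. Hence no encoder is faithful at all three orbits, although their invariants are well defined. Replacing $e$ by $(1,1)^{\mathsf T}$ makes all layering signs positive and restores the horseshoe values.

\subsection{A template for the KSE}

We use the orbit names of Ref.~\onlinecite{ABPS}, in which symbol $1$ denotes the orientation-reversing branch. The POD template found there has torsions $(t_{1,1},t_{1,2},t_{2,2})=(-1,-2,-2)$ and layering number $1$. This is the standard horseshoe, with torsions $(1,0,0)$, after one negative full twist. The reported linking numbers, which were checked there against the template, are accordingly
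\begin{equation}\label{eq:POD}
 \Lk_{\mathrm{POD}}(A,B)=\tfrac12c(A,B)-p_Ap_B,
\end{equation}
with $c$ given by \eqref{eq:tent}. For instance, the tent orbits for $2_1$, $4_1$ and $5_2$ are
\[
 \tfrac15\{2,4\},\quad\tfrac1{17}\{6,12,10,14\},\quad\tfrac1{33}\{10,20,26,14,28\}.
\]
They give $c(2_1,4_1)=6$ and $c(4_1,5_2)=16$, and hence the reported values $-5$ and $-12$.

\begin{corollary}\label{cor:kse}
Suppose that the KSE attractor satisfies (H1)--(H3), that the fifteen orbits of Ref.~\onlinecite{ABPS} are regular, and that the POD projection is faithful at them, with the reported linking numbers.
\begin{itemize}
\item[(a)] Every encoder faithful at these orbits gives the table $\pm\Lk_{\mathrm{POD}}(A,B)+m\,p_Ap_B$, with one sign and one integer $m$.
\item[(b)] Let $A$ be one of these orbits, with $p_A\ne5$. Suppose that there is a single fold with equal layering signs relative to $A$, whose walls order the points of the fifteen orbits as their symbolic sequences do. Then \eqref{eq:POD} holds for every periodic orbit $B\ne A$ of the attractor, with $c(A,B)=\sum_jn_j(B)$, and $\Sl_{\mathrm{POD}}(A)=\frac12c(A,A)-p_A^2$.
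\end{itemize}
\end{corollary}

\begin{proof}
In the published table, $\ell_{\mathrm{POD}}=-\frac35$ for every pair containing $5_1$ or $5_2$. For every other pair containing $7_1$ it equals $-\frac47$.

Suppose the table is split with value $\rho$. Two orbits with $\ell_{\mathrm{POD}}\neq\rho$ lie in the same class. If $\rho\ne-\frac35$, all orbits lie in the class of $5_1$. If $\rho=-\frac35$, the class not containing $7_1$ is a subset of $\{5_1,5_2\}$, and so contains no pair with value other than $\rho$. Both cases are impossible, and Theorem~\ref{thm:unique} applies. The pairs $(1_1,2_1)$ and $(1_1,5_1)$ show that $2m$ and $5m$ are integers, which proves (a).

For (b), apply \eqref{eq:horseshoe} with $B=5_1$ and with an orbit $B\ne A$ of period seven. Both of the latter have $\ell_{\mathrm{POD}}(A,B)=-\frac47$, so
\[
 -\tfrac35=\tfrac25\eta+m/p_A,\qquad-\tfrac47=\tfrac37\eta+m/p_A .
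\]
Hence $\eta=1$ and $m=-p_A$.
\end{proof}

For $A=1_1$, part (b) gives $\Sl_{\mathrm{POD}}=-\frac12$, in agreement with $t_{1,1}=-1$. The autoencoder of Ref.~\onlinecite{ABPS} corresponds to the minus sign and $m=0$ in part (a). That value of $m$ is not forced. If the image of the attractor lies in a solid torus around which each orbit $A$ winds $p_A$ times, composing the encoder with twists of the torus preserves faithfulness and produces every integer $m$, as in Ref.~\onlinecite{RLG}. The full twist in the published template thus depends on the reduction. Under the hypotheses above, the horseshoe fold belongs to the PDE.

\section{Conclusion}
\label{sec:conclusion}

We have defined linking numbers for regular orientable UPOs of a dissipative system directly in its state space. Equation \eqref{eq:main} shows that all faithful reductions measure this one invariant, whether they are linear or learned, and it supplies the framing needed for self-linking. For a single fold, \eqref{eq:fold} replaces the testing of a template against more and more orbits by conditions attached to one orbit, which then determine its linking with all the others. The invariant can exist when no faithful reduction does, and it can be used to prove that none exists.

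Two limitations should be kept in view. First, we have treated linking and self-linking numbers, from which templates are identified in practice, and not knot or braid types. Second, Corollary~\ref{cor:kse} is conditional. We have not proved that the observed KSE attractor has a toroidal trapping region, that its orbits are regular, or that the POD projection is faithful at them. The published band and return map are consistent with these assumptions but do not establish them.

A natural next step is to compute $\lambda$, $\mu$, the next multiplier and $\Delta(t)$ for the fifteen known orbits. Conditions (R2) and (F1)--(F4) require, in addition, enclosures of the attractor and of the local stable manifolds. The rigorous integrators developed for this equation \cite{WZ1,WZ2} are a possible route to such enclosures, and so to an unconditional statement about its template.

\end{document}
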